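\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[left=2.1cm,top=1.8cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Long pierced channels and the failure of the $L^p$ theory for\\ the Stokes and Navier-Stokes equations in smooth unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-14mm}

\begin{abstract}
\noindent
The Stokes semigroup with no-slip conditions acts on the solenoidal fields of $L^2$ in every domain. We show that it need not act on any other Lebesgue space, even if the boundary is uniformly smooth. In each dimension $n\ge2$ we build such a domain, out of long pierced channels, in which the semigroup is bounded from $L^p_\sigma$ to $L^q$ if and only if $p\le2\le q$. For $n=2,3$ and $2<p<\infty$, this domain carries arbitrarily small smooth data in $L^p_\sigma$ for which the Navier-Stokes equations have no weak solution bounded in $L^p$, on any time interval. In particular, Kato's $L^3$ theorem does not extend to uniformly smooth domains. We also obtain a bounded domain, polyhedral except at one point, in which the Stokes resolvent estimate holds only for $p=2$.
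\end{abstract}

\section{Introduction}

The aim of this paper is to use the geometry of long channels with obstacles to decide whether a viscous flow in a general container can be controlled in a Lebesgue norm other than the energy norm. Diffusion alone never increases an $L^p$ norm. In an incompressible fluid, however, the pressure acts at once on the whole container, and a slow motion in a wide pipe may feed a fast motion in a narrow outlet.

In a domain $\Omega\subset\R^n$, $n\ge2$, we consider
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_tu-\Delta u+\kappa\,(u\cdot\nabla)u+\nabla \pi=0,\quad \nabla\cdot u=0\quad\text{in }\Omega\times(0,T),\\
&u=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(0)=u_0\quad\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
with $\kappa=0$ (Stokes) or $\kappa=1$ (Navier-Stokes). Let $\D(\Omega)$ be the space of smooth solenoidal fields with compact support in $\Omega$, and let $L^p_\sigma(\Omega)$ be its closure in $L^p$. For $\kappa=0$ and $u_0\in L^2_\sigma(\Omega)$ the solution is $e^{-tA}u_0$, where $A$ is the Stokes operator, and no assumption on $\Omega$ is needed \cite{sohr}. In smooth bounded or exterior domains $e^{-tA}$ is also an analytic semigroup on $L^p_\sigma$ for $1<p<\infty$, see \cite{borchers,giga,solonnikov}. Estimates of this kind are the basis of Kato's method \cite{kato} for solving \eqref{ns} with data in $L^p_\sigma$, $p\ge n$.

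For noncompact boundaries the picture is incomplete. The Helmholtz decomposition of $L^p$ may fail in a smooth sector-like domain \cite{masl}. Farwig-Kozono-Sohr \cite{fks,fks2} therefore replaced $L^p$ by $L^2\cap L^p$ if $p>2$ and by $L^2+L^p$ if $p<2$, and recovered the theory in all uniformly smooth domains. Geissert-Heck-Hieber-Sawada \cite{ghhs} proved that the semigroup exists on $L^p_\sigma$ itself if the boundary is uniformly $C^3$ and the Helmholtz decomposition of $L^p$ holds. But the latter condition is not necessary: in the sector-like domains just mentioned the semigroup is analytic on $L^p_\sigma$ for all $2\le p<\infty$, see \cite{agss,bolkart}. The negative results that we know of concern the endpoints, namely $L^1$ in a half-space \cite{dhp} and $L^\infty$ in a layer of dimension $n\ge3$ \cite{below}, or else Lipschitz domains and exponents far from $2$, see \cite{deuring,shen2}. One is thus left with the question
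\begin{center}
Does the Stokes semigroup act on $L^p_\sigma(\Omega)$, at least for some $p\ne2$,\\ in every domain $\Omega$ with uniformly smooth boundary?
\end{center}
We prove that it does not. A single domain excludes all $p\neq2$, and Theorem \ref{main} lists exactly the $L^p$-$L^q$ estimates that survive. Corollary \ref{bounded} gives a bounded counterpart, and Theorem \ref{nonex} shows that \eqref{ns} may have no solution at all in $L^p$.

Our construction has a parallel in an observation of Gazzola-Sperone-Weth \cite{gsw} on stationary flows in a pierced rectangle. They build a solenoidal field from a cut-off stream function, and find that its Dirichlet norm is insensitive to the length of the rectangle while its $L^4$ norm grows like a power of the length. We arrange the obstacles so that a similar imbalance occurs for a field that carries a flux around them. As in Heywood's work on aperture domains \cite{heywood}, the flux then links distant parts of the domain. Remark \ref{mechanism} describes the resulting flow.

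\section{Bounds for a solenoidal field in some pierced channels}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. We put $H\doteq L^2_\sigma(\Omega)$ and denote by $V$ the closure of $\D(\Omega)$ in $H^1$. The operator $A$ is the nonnegative self-adjoint operator in $H$ associated with the form $(\nabla u,\nabla v)$ on $V$.

Fix a bounded domain $\omega\subset\R^{n-1}$. A \emph{tube} of length $\ell$ is a translate of $(0,\ell)\times\omega$ that is contained in $\Omega$ and whose lateral boundary, the translate of $(0,\ell)\times\partial\omega$, does not meet $\Omega$. A \emph{bundle} $\T$ is a finite union of disjoint tubes of the same length $\ell$. Its flux is
\begin{equation}\label{flux}
F_\T(u)\doteq\frac1\ell\int_\T u_1\qquad\forall u\in H.
\end{equation}
If $u\in\D(\Omega)$, the integral of $u_1$ over a cross-section of a tube does not depend on the section.

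\begin{definition}\label{Pk}
Let $k\ge2$ be an integer and $K>0$. We say that $\Omega$ has property $(P_k)$ if it contains a single tube $\T_1$ of length $\ell_1=k$ and a bundle $\T_2$ of $2^k$ tubes of length $\ell_2=k2^k$ such that
\begin{itemize}
\item[(i)] $F\doteq F_{\T_2}=-F_{\T_1}$ on $H$;
\item[(ii)] there exists $\Phi\in\D(\Omega)$ with $F(\Phi)=1$ and $\|\Phi\|_{H^1}^2\le Kk$.
\end{itemize}
\end{definition}

The two volumes are very different, but they are related to the lengths in the same way:
\begin{equation}\label{vol}
|\T_1|=|\omega|\,k,\qquad |\T_2|=|\omega|\,k4^k,\qquad \frac{|\T_i|}{\ell_i^2}=\frac{|\omega|}{k}\quad(i=1,2).
\end{equation}

\begin{theorem}\label{domain}
For every $n\ge2$ there exist a smooth $\omega$, a constant $K$ and a domain $\Omega\subset\R^n$, with uniformly $C^\infty$ boundary, that has property $(P_k)$ for all $k\ge2$.
\end{theorem}

\begin{proof}
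In this proof distances are taken in the maximum norm, and $C$ depends only on $n$. For $n=2$ the factors involving $x_3,\dots,x_n$ are omitted.

\smallskip\noindent\emph{The channels.} Let $N=2^k$ and $L=kN$. From the rectangle $Q_k\doteq(-N,L+N+2)\times(0,3N+1)$ we remove $N$ bars and one barrier,
$$
B_j\doteq[0,L+2]\times[2j-1,2j]\quad(j=1,\dots,N),\qquad B_*\doteq[0,k+2]\times[2N+1,3N+1].
$$
Call $G_k$ the pierced rectangle so obtained, see Figure \ref{fig}. It has a long slot of unit width below each bar, and one short slot between $B_N$ and $B_*$. We add a door and move the channel into position:
$$
E_k\doteq\Big(G_k\cup\big([-N-3,-N]\times(0,1)\big)\Big)\times(0,1)^{n-2}+(N+3)e_1+2^{k+2}e_2 .
$$
These sets are at distance at least $3$ from each other, and their doors open on the hyperplane $x_1=0$. The set $E\doteq\{x_1<0\}\cup\bigcup_{k\ge2}E_k$ is a domain made of cubes of the integer lattice.

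\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.6mm,y=2.6mm]
\draw[thick] (-7,1)--(-4,1)--(-4,13)--(26,13)--(26,0)--(-7,0);
\foreach \j in {1,...,4} \fill[gray!60] (0,2*\j-1) rectangle (22,2*\j);
\fill[gray!60] (0,9) rectangle (4,13);
\node at (2,11) {$B_*$};
\node[left] at (-7,0.5) {door};
\node[left] at (0,8.5) {$\T_1$};
\node[right] at (22,3.5) {$\T_2$};
\end{tikzpicture}
\caption{The pierced rectangle $G_k$ and its door (not to scale).}\label{fig}
\end{figure}

\noindent\emph{Rounding the edges.} Let $\eta_0\in C_c^\infty(-\frac1{16},\frac1{16})$ be nonnegative with integral $1$, and let $\eta(x)\doteq\prod_i\eta_0(x_i)$. On each lattice cube, $\eta*1_E$ agrees up to a translation with one of finitely many smooth functions, one for each possible configuration of the neighbouring cubes. By Sard's theorem we fix $\theta\in(0,1)$ that is a regular value of all of them. Let $\Omega$ be the component of $\{\eta*1_E>\theta\}$ containing the connected set $\{\operatorname{dist}(\cdot,\R^n\setminus E)>\frac1{16}\}$. Then $\Omega$ lies within distance $\frac1{16}$ of $E$. Its boundary has finitely many local shapes and is uniformly $C^\infty$.

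Along a slot or a door, at distance at least $1$ from its ends, $\eta*1_E$ is a translate of $\prod_{i\ge2}g(x_i)$, where $g\doteq\eta_0*1_{(0,1)}$. Since $g$ is nondecreasing on $(-\infty,\frac12]$ and nonincreasing on $[\frac12,\infty)$, the smooth open set $\omega\doteq\{\prod_{i\ge2}g(x_i)>\theta\}$ is star-shaped, hence connected. From now on we use the coordinates of $G_k$. The long slots give a bundle $\T_2$ over $1<x_1<L+1$, and the short slot gives a tube $\T_1$ over $1<x_1<k+1$. If $1<s<k+1$, the part of the channel with $x_1>s$ communicates with the rest of $\Omega$ only through the sections of these tubes. The divergence theorem gives (i) on $\D(\Omega)$, and (i) on $H$ follows by density.

\smallskip\noindent\emph{The solenoidal field.} We introduce three Lipschitz functions with values in $[0,1]$. The function $\sigma(x_2)$ vanishes for $x_2\le\frac14$, increases linearly by $1/N$ on each interval $[2j+\frac14,2j+\frac34]$, $j=0,\dots,N-1$, and is locally constant elsewhere. The other two are
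$$
\tau(x_1)\doteq\Big(1-\frac2N\operatorname{dist}(x_1,[-1,L+3])\Big)_+,\qquad
\rho(x_1,x_2)\doteq\min\Big\{1,\Big(1-\frac{x_2-2N-\frac14}{w(x_1)}\Big)_+\Big\},
$$
where $w(x_1)\doteq\frac12+\min\{\operatorname{dist}(x_1,[-1,k+3]),N/2\}$. Put $\psi_0\doteq\min\{\sigma,\tau,\rho\}$. Within distance $\frac14$ of $B_j$ we have $\psi_0=j/N$. Within distance $\frac14$ of $B_*\cup(\R^2\setminus Q_k)$ we have $\psi_0=0$.

Now $|\sigma'|,|\tau'|\le2/N$ and $|Q_k|\le CkN^2$. Moreover $|\nabla\rho|\le\sqrt2/w$, and $\nabla\rho$ is supported in a strip of height $w(x_1)$. Therefore
\begin{equation}\label{cap}
\int_{\R^2}|\nabla\psi_0|^2\le Ck+2\int_{-N}^{L+N+2}\frac{dx_1}{w(x_1)}\le C\Big(k+\log N+\frac LN\Big)\le Ck.
\end{equation}
Let $\psi$ be the convolution of $\psi_0$ with $\eta_0(x_1)\eta_0(x_2)$, so that $\|\nabla\psi\|_{H^1(\R^2)}\le C\|\nabla\psi_0\|_{L^2(\R^2)}$. Take $b\in C_c^\infty((\frac14,\frac34)^{n-2})$ with integral $1$ and define
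$$
\Phi\doteq b(x_3,\dots,x_n)\,(\partial_2\psi,-\partial_1\psi,0,\dots,0).
$$
This field is solenoidal and its support is at distance at least $\frac3{16}$ from $\R^n\setminus E$. Hence $\Phi\in\D(\Omega)$. Its flux through each long slot is $1/N$, so $F(\Phi)=1$, and \eqref{cap} gives (ii).
\end{proof}

\begin{remark}\label{poly}
The proof of $(P_k)$ uses only the $k$-th channel. Thus $(P_k)$ holds, with the same $K$, whatever is attached to the outer end of its door. It also holds if the edges are not rounded, in which case $\omega=(0,1)^{n-1}$.
\end{remark}

\begin{remark}\label{regularity}
We shall need the classical interior and boundary estimates for the Stokes system, see \cite[Sections IV.4 and IV.5]{galdi}. Let $\Omega$ be as in Theorem \ref{domain}, and let $v$ solve $-\Delta v+\nabla\pi=h$, $\nabla\cdot v=0$ in $\Omega$, with $v=0$ on $\partial\Omega$. For $j\ge0$ and $1<r<\infty$ one has
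\begin{equation}\label{local}
\|v\|_{W^{j+2,r}(\Omega\cap B)}\le C\big(\|h\|_{W^{j,r}(\Omega\cap B')}+\|v\|_{W^{1,r}(\Omega\cap B')}\big).
\end{equation}
Here $B\subset B'$ are concentric balls of small fixed radii, and the local norm of the pressure has been eliminated by the Ne\v{c}as inequality. Since there are finitely many local shapes, the balls $B$ can be chosen to cover $\Omega$, with bounded overlap of the $B'$ and with the same $C$ for all. Summing \eqref{local} with $r=2$ and arguing by induction, we obtain
\begin{equation}\label{global}
\|v\|_{H^{2j}}\le C_j\big(\|v\|_2+\|A^jv\|_2\big)\qquad\forall v\in D(A^j),\ j\ge1.
\end{equation}
\end{remark}

\section{Loss of Lebesgue bounds for the Stokes semigroup}

We first show that an initial field with zero flux in every tube produces a flux of the largest size allowed by its energy. The semigroup and the resolvent can be treated together.

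\begin{theorem}\label{transfer}
Let $m:[0,\infty)\to(0,\infty)$ be continuous, with $(1+s)^{1/2}m(s)$ bounded. There exist $c,C,k_0>0$, depending only on $n$, $\omega$, $K$ and $m$, such that the following holds. If $\Omega$ has property $(P_k)$ with $k\ge k_0$, then for $i=1,2$ there is $f_i\in\D(\Omega)$, supported in $\T_i$, such that
\begin{equation}\label{fi}
F\big(m(A)f_i\big)\ge\frac ck,\qquad \|f_i\|_p\le\frac{C}{\sqrt k}\,|\T_i|^{\frac1p-\frac12}\qquad\forall p\in[1,\infty].
\end{equation}
In particular, for $i,j\in\{1,2\}$ and $p,q\in[1,\infty]$,
\begin{equation}\label{ratio}
\|m(A)f_i\|_{L^q(\T_j)}\ge c\,|\T_j|^{\frac1q-\frac12}\,|\T_i|^{\frac12-\frac1p}\,\|f_i\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Let $\zeta\in H$ be such that $F(u)=(u,\zeta)$ for all $u\in H$. By \eqref{flux} and \eqref{vol},
\begin{equation}\label{zeta}
\|\zeta\|_2^2\le|\omega|/k .
\end{equation}
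Let $\Pi$ be the spectral projection of $A$ on $[0,\Lambda]$, with $\Lambda\doteq4K|\omega|$. For $\Phi$ as in Definition \ref{Pk},
$$
|(\Phi-\Pi\Phi,\zeta)|\le\Lambda^{-1/2}\|\nabla\Phi\|_2\|\zeta\|_2\le\tfrac12 .
$$
Since $(\Phi,\zeta)=1$, we get $(\Phi,\Pi\zeta)\ge\frac12$, and so $\|\Pi\zeta\|_2^2\ge1/(4Kk)$. The field $z\doteq m(A)\zeta$ belongs to $V$. By the positivity of $m$ and by \eqref{zeta}, it satisfies
\begin{equation}\label{z}
F(z)=(m(A)\zeta,\zeta)\ge\frac{c_0}{k},\qquad \|z\|_{H^1}\le\frac{C}{\sqrt k},\qquad\text{where }\ c_0\doteq\frac1{4K}\min_{[0,\Lambda]}m .
\end{equation}

Next we use the no-slip condition to detect this flux with a compactly supported solenoidal field. Write $\T=\T_i$ and $\ell=\ell_i$, and in each tube of $\T$ use the coordinates of $(0,\ell)\times\omega$. Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. For $v\in\D(\Omega)$, the constancy of the flux along each tube and an integration by parts in $x_2$ give
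\begin{equation}\label{noslip}
F_\T(v)=\frac1\ell\int_\T\chi\Big(\frac{x_1}\ell\Big)\,v_1=-\frac1\ell\int_\T\chi\Big(\frac{x_1}\ell\Big)\,x_2\,\partial_2v_1 .
\end{equation}
By density, \eqref{noslip} holds for all $v\in V$. Given $\delta\in(0,1)$, choose $\xi\in C_c^\infty(\omega)$ with $\|\xi-x_2\|_{L^2(\omega)}\le\delta$. In each tube of $\T$ we set
$$
\Psi(x)\doteq\chi\Big(\frac{x_1}\ell\Big)\,\xi(x_2,\dots,x_n),\qquad f\doteq\frac1\ell\,(\partial_2\Psi,-\partial_1\Psi,0,\dots,0),
$$
and we put $f=0$ elsewhere. Then $f\in\D(\Omega)$ and, by \eqref{noslip},
$$
(f,z)-F_\T(z)=-\frac1\ell\int_\T\chi\Big(\frac{x_1}\ell\Big)(\xi-x_2)\,\partial_2z_1-\frac1{\ell^2}\int_\T\chi'\Big(\frac{x_1}\ell\Big)\,\xi\,z_2 .
$$
The Cauchy-Schwarz inequality, \eqref{vol} and \eqref{z} yield
$$
|(f,z)-F_\T(z)|\le C\Big(\delta+\frac1\ell\Big)\frac{|\T|^{1/2}}{\ell}\,\|z\|_{H^1}\le\frac{C_1}k\Big(\delta+\frac1k\Big),
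$$
with $C_1$ independent of $\delta$ and $k$. We fix $\delta$ and $k_0$ so that $C_1(\delta+1/k_0)\le c_0/2$. Take $f_i=f$ if $i=2$ and $f_i=-f$ if $i=1$. Since $m(A)$ is self-adjoint, property (i) and \eqref{z} give
$$
F\big(m(A)f_i\big)=(f_i,z)\ge\frac{c_0}{2k}.
$$
Moreover $|f_i|\le C/\ell_i$, so the second bound in \eqref{fi} follows from \eqref{vol}. Finally, H\"older's inequality gives
$$
|F(u)|\le\ell_j^{-1}|\T_j|^{1-\frac1q}\|u\|_{L^q(\T_j)}\le \frac C{\sqrt k}\,|\T_j|^{\frac12-\frac1q}\|u\|_{L^q(\T_j)}\qquad\forall u\in H,
$$
and this, together with \eqref{fi}, proves \eqref{ratio}.
\end{proof}

\begin{remark}\label{mechanism}
In every long slot, $f_2$ points forward in the core and backward near the walls. Friction removes the backward part faster, and the fluid starts to circulate around the bars. The flux of all $2^k$ slots must return through the single short one. In this way a fixed fraction of an energy spread over a volume of order $k4^k$ is moved into a volume of order $k$. The datum $f_1$ produces the opposite transfer.
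\end{remark}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{main}
Let $n\ge2$ and let $\Omega$ be the uniformly smooth domain of Theorem \ref{domain}. Given $t>0$ and $p,q\in[1,\infty]$, there exists $C$ such that
\begin{equation}\label{pq}
\|e^{-tA}f\|_q\le C\|f\|_p\qquad\forall f\in\D(\Omega)
\end{equation}
if and only if $p\le2\le q$. If $p>2$ or $q<2$, then \eqref{pq} also fails with $(\lambda+A)^{-1}$ in place of $e^{-tA}$, for every $\lambda\in\mathbb C\setminus(-\infty,0]$. In particular, for $p\ne2$ neither the semigroup at any positive time nor the resolvent at any such $\lambda$ extends to a bounded operator on $L^p_\sigma(\Omega)$.
\end{theorem}

\begin{proof}
By \eqref{global} and the Sobolev embedding, $e^{-tA/2}$ maps $H$ boundedly into $L^r$ for every $r\in[2,\infty]$. By duality, $\|e^{-tA/2}f\|_2\le C\|f\|_p$ for $p\le 2$ and $f\in\D(\Omega)$. Composing the two bounds gives \eqref{pq} for $p\le2\le q$.

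For the converse we apply Theorem \ref{transfer} with $m(s)=e^{-ts}$. If $p>2$ we take $(i,j)=(2,1)$ in \eqref{ratio}, and if $q<2$ we take $(i,j)=(1,2)$. By \eqref{vol}, the quotient $\|e^{-tA}f_i\|_q/\|f_i\|_p$ is at least
$$
c\,k^{\frac1q-\frac1p}\,4^{k(\frac12-\frac1p)}\qquad\text{or}\qquad c\,k^{\frac1q-\frac1p}\,4^{k(\frac1q-\frac12)},
$$
respectively. In both cases it diverges as $k\to\infty$.

Let now $\lambda=|\lambda|e^{i\vartheta}$ with $|\vartheta|<\pi$. For $s\ge0$ the argument of $\lambda+s$ lies between $0$ and $\vartheta$. Hence $m(s)\doteq\operatorname{Re}\big(e^{i\vartheta/2}(\lambda+s)^{-1}\big)$ is positive, and Theorem \ref{transfer} applies to it. For real $f$ we have $|m(A)f|\le|(\lambda+A)^{-1}f|$ pointwise, and we conclude as before.
\end{proof}

Shrinking the channels turns Theorem \ref{transfer} into a statement about small times in a bounded domain.

\begin{corollary}\label{bounded}
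For every $n\ge2$ there exists a bounded domain $\Omega_b\subset\R^n$, locally polyhedral except at one boundary point, such that for all $p\in[1,\infty]\setminus\{2\}$
$$
\sup_{0<t<1}\ \sup_{0\ne f\in\D(\Omega_b)}\frac{\|e^{-tA}f\|_p}{\|f\|_p}=\infty,\qquad
\sup_{\lambda>1}\ \sup_{0\ne f\in\D(\Omega_b)}\frac{\|\lambda(\lambda+A)^{-1}f\|_p}{\|f\|_p}=\infty .
$$
\end{corollary}

\begin{proof}
Let $\Omega_b\doteq\big((-1,0)\times(-1,1)^{n-1}\big)\cup\bigcup_{k\ge2}8^{-k}E_k$. The set $8^{-k}E_k$ lies in $4^{1-k}<x_2<2\cdot4^{1-k}$, so these channels are disjoint, and they shrink to the origin. By Remark \ref{poly}, the domain $8^k\Omega_b$ has property $(P_k)$. We apply \eqref{ratio} there with $q=p$ and with $m(s)=e^{-s}$ or $m(s)=(1+s)^{-1}$. Scaling back, we find that the above quotients are at least $c\,4^{k|\frac12-\frac1p|}$ for $t=64^{-k}$ and $\lambda=64^k$.
\end{proof}

\begin{remark}
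In a bounded Lipschitz domain with $n\ge3$, the resolvent estimate holds at least for $|\frac1p-\frac12|\le\frac1{2n}$, by a theorem of Shen \cite{shen}. He recently showed that for $n=3$ the lower exponent $\frac32$ cannot be improved in that class \cite{shen2}. For elliptic systems with Dirichlet conditions, an interval of exponents around $2$ survives in arbitrary bounded domains \cite{tolksdorf}. Corollary \ref{bounded} shows that no such interval exists under the incompressibility constraint.
\end{remark}

\begin{remark}
The growth in \eqref{ratio} is optimal up to a logarithm. Let $U_k$ be the domain obtained by rounding $E_k$ alone, so that $|U_k|\asymp k4^k$. The constants in \eqref{pq} for $p\le2\le q$ depend only on $t$ and on the local shapes. Together with H\"older's inequality, they bound the norm of $e^{-tA}$ on $L^p_\sigma(U_k)$ from above by $C|U_k|^{|\frac12-\frac1p|}$. For large $k$, \eqref{ratio} bounds it from below by $c\,(|U_k|/\log|U_k|)^{|\frac12-\frac1p|}$.
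\end{remark}

\section{Non-existence in the Navier-Stokes equations}

\subsection{A lower bound for all weak solutions}

In this section $n\in\{2,3\}$, $\kappa\in\{0,1\}$, $2<p<\infty$, and $\Omega$ is the domain of Theorem \ref{domain}. One might hope to escape Theorem \ref{main} by a different treatment of the pressure at infinity. To exclude this, we work with a notion of solution that involves neither an energy inequality nor any condition on the pressure.

\begin{definition}\label{weak}
Let $u_0\in L^p_\sigma(\Omega)$. An $L^p$-solution of \eqref{ns} on $(0,T)$ is a solenoidal field $u\in L^\infty(0,T;L^p(\Omega))$ that belongs to $L^2(0,T;H^1(\Omega\cap B))$ for every ball $B$, vanishes on $\partial\Omega$ in the trace sense, and satisfies
\begin{equation}\label{weakform}
\int_0^T\Big[-(u,\partial_t\varphi)+(\nabla u,\nabla\varphi)-\kappa\,(u\otimes u,\nabla\varphi)\Big]dt=(u_0,\varphi(0))
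\end{equation}
for every solenoidal $\varphi\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$ with bounded support and $\varphi(T)=0$.
\end{definition}

Since $\partial\Omega$ is smooth, it is equivalent by density to require \eqref{weakform} only for solenoidal $\varphi\in C_c^\infty(\Omega\times[0,T))$.

Let $D_k$ be the tube of length $1$ in the middle of the door of the $k$-th channel, and let $\Omega_k$ be the bounded part of $\Omega$ behind it. With $W_k\doteq k4^k$ we have $|\Omega_k\cup D_k|\le CW_k$. Since $\Omega_k$ has no other exit, every field of $H$ has zero flux through $D_k$.

\begin{theorem}\label{inflation}
Given $T>0$, for all large $k$ there exist $a_k\in\D(\Omega)$, supported in $\Omega_k$, and numbers $M_k$, with
$$
\|a_k\|_p+\|a_k\|_\infty\to0\qquad\text{and}\qquad M_k\to\infty\qquad\text{as }k\to\infty,
$$
such that the following holds. If $u$ is an $L^p$-solution on $(0,T)$ and $u_0=a_k$ in $\Omega_k\cup D_k$, then $\|u\|_{L^\infty(0,T;L^p)}\ge M_k$.
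\end{theorem}

\begin{proof}
The constants below may depend on $p$ and $T$, but not on $k$. Choose $\alpha$ such that
$$
\beta\doteq\Big(\frac12-\frac2p\Big)_+<\alpha<\frac12-\frac1p .
$$
Let $f_2$ be given by Theorem \ref{transfer} for $m(s)=\int_0^Te^{-\sigma s}d\sigma$, and put $a_k\doteq W_k^\alpha f_2$. By \eqref{vol} and \eqref{fi}, both $\|a_k\|_p$ and $\|a_k\|_\infty$ are at most $CW_k^{\alpha+\frac1p-\frac12}$, which tends to $0$.

We build a test function from the adjoint Stokes problem. Let $\zeta_0\doteq-k^{-1}1_{\T_1}e_1$. Its orthogonal projection on $H$ is the field $\zeta$ in \eqref{zeta}, and $\|\zeta_0\|_r\le C$ for all $r\in[1,\infty]$. Define
$$
z(t)\doteq\int_0^{T-t}e^{-\sigma A}\zeta\,d\sigma\qquad\forall t\in[0,T].
$$
Then $z(T)=0$, $z(0)=m(A)\zeta$ and $-\partial_tz+Az=\zeta$. Hence there is a pressure $\pi$, which we normalize to have zero mean in $D_k$, such that
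\begin{equation}\label{adjoint}
-\partial_tz-\Delta z+\nabla\pi=\zeta_0,\qquad \|z\|_{H^2}+\|\partial_tz\|_2+\|\nabla\pi\|_2\le C\quad\text{on }[0,T];
\end{equation}
here we used \eqref{global} with $j=1$. Furthermore, $\|\partial_tz\|_4\le C\|e^{-(T-t)A}\zeta\|_{H^1}\le C(T-t)^{-1/2}$. We apply \eqref{local} with $r=4$ and $j=0$. Since $n\le3$, we have $H^2\subset W^{1,4}$ and $W^{2,4}\subset W^{1,\infty}$, so that
\begin{equation}\label{lip}
\|\nabla z(t)\|_\infty\le C(T-t)^{-1/2}.
\end{equation}

We now cut $z$ off in the door. Let $\gamma$ be a smooth function on $\overline\Omega$, equal to $1$ in $\Omega_k$ and to $0$ outside $\Omega_k\cup D_k$. In $D_k$ we take it to depend only on $x_1$ and to be constant near both ends, with the same profile for all $k$. The function $\nabla\gamma\cdot z$ belongs to $H^1_0(D_k)$, and it has zero mean because the flux of $z$ through $D_k$ vanishes. Let $\mathcal B$ be the Bogovskii operator of the Lipschitz domain $D_k$. It is a linear right inverse of the divergence, bounded from the functions with zero mean in $W^{j,r}_0$ into $W^{j+1,r}_0$ for $j\ge0$ and $1<r<\infty$, see \cite[Section III.3]{galdi}. Its norms do not depend on $k$, since all the $D_k$ are congruent. The field
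$$
\varphi\doteq\gamma z-\mathcal B(\nabla\gamma\cdot z)
$$
is admissible in \eqref{weakform}, belongs to $C([0,T];H^2)$, equals $z$ in $\Omega_k$ and vanishes outside $\Omega_k\cup D_k$. By \eqref{adjoint} and the Poincar\'e inequality for $\pi$ in $D_k$,
\begin{equation}\label{residual}
-\partial_t\varphi-\Delta\varphi+\nabla(\gamma\pi)=\zeta_0+h,\qquad \operatorname{supp}h\subset\overline{D_k},\quad\|h(t)\|_2\le C .
\end{equation}
Put $r\doteq p/(p-2)$. If $p\le4$ then $r\ge2$, and we interpolate between \eqref{adjoint} and \eqref{lip}; the Bogovskii term is bounded in $W^{1,r}$ because $\|z\|_\infty\le C$. If $p>4$ then $r<2$, and we use H\"older's inequality on $\Omega_k\cup D_k$, noting that $\frac1r-\frac12=\beta$. In both cases
\begin{equation}\label{gradphi}
\int_0^T\|\nabla\varphi(t)\|_r\,dt\le CW_k^\beta .
\end{equation}

Let $u$ be as in the statement and $M\doteq\|u\|_{L^\infty(0,T;L^p)}$. Since $u$ is solenoidal and vanishes on $\partial\Omega$, we have $(\nabla u,\nabla\varphi)=-(u,\Delta\varphi)$ and $(u,\nabla(\gamma\pi))=0$. Thus \eqref{weakform}, \eqref{residual} and \eqref{gradphi} give
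$$
(u_0,\varphi(0))=\int_0^T\Big[(u,\zeta_0+h)-\kappa\,(u\otimes u,\nabla\varphi)\Big]dt\le CM+CM^2W_k^\beta .
$$
On the other hand, by \eqref{fi},
$$
(u_0,\varphi(0))=W_k^\alpha\,(f_2,m(A)\zeta)=W_k^\alpha\,F\big(m(A)f_2\big)\ge c\,W_k^\alpha/k .
$$
Therefore $(1+M)^2\ge c\,W_k^{\alpha-\beta}/k$, and the right-hand side diverges as $k\to\infty$.
\end{proof}

\begin{remark}
The data $a_k$ have finite energy, so \eqref{ns} has a Leray-Hopf solution $u_k$ with $u_k(0)=a_k$, see \cite[Chapter V]{sohr}; for $n=2$ it is unique. Theorem \ref{inflation} shows that $\|u_k\|_{L^\infty(0,T;L^p)}\to\infty$ for every choice of $u_k$, although $a_k\to0$ in $L^p\cap L^\infty$.
\end{remark}

\subsection{A small initial velocity with no solution}

Theorem \ref{inflation} prescribes the datum in one channel only. We may therefore use infinitely many channels at once.

\begin{theorem}\label{nonex}
Let $n\in\{2,3\}$, $2<p<\infty$ and $\varepsilon>0$, and let $\Omega$ be the uniformly smooth domain of Theorem \ref{domain}. There exists $u_0\in L^p_\sigma(\Omega)\cap C^\infty(\overline\Omega)$, with $\|u_0\|_p+\|u_0\|_\infty\le\varepsilon$, such that neither the Stokes nor the Navier-Stokes problem \eqref{ns} has an $L^p$-solution on $(0,T)$, for any $T>0$.
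\end{theorem}

\begin{proof}
For each integer $j\ge1$ we apply Theorem \ref{inflation} with $T=1/j$; its proof gives the same data and bounds for $\kappa=0$ and $\kappa=1$. We obtain indices $k_1<k_2<\dots$ and fields $b_j\in\D(\Omega)$, supported in $\Omega_{k_j}$, with $\|b_j\|_p+\|b_j\|_\infty\le\varepsilon2^{-j}$ and with corresponding lower bound at least $j$. The sum $u_0\doteq\sum_jb_j$ is locally finite and converges in $L^p$, so it has the stated regularity and size.

Suppose that $u$ is an $L^p$-solution on $(0,T)$ with this datum. For every $j>1/T$ it is also an $L^p$-solution on $(0,1/j)$, and $u_0=b_j$ in $\Omega_{k_j}\cup D_{k_j}$. Hence $\|u\|_{L^\infty(0,T;L^p)}\ge j$ for all large $j$, a contradiction.
\end{proof}

\begin{remark}
For $n=p=3$, Theorem \ref{nonex} shows that the existence theorem of Kato \cite{kato} is false in a uniformly smooth domain, even for small data and short times. It also shows that the restriction to $L^2\cap L^p$ in \cite{fks,fks2} cannot be dropped. Our domain contains infinitely many independent loops, and the proofs use them. We do not know whether the Stokes semigroup acts on $L^p_\sigma$, $2<p<\infty$, in every uniformly smooth simply connected planar domain.
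\end{remark}

\begin{thebibliography}{99}\small
\bibitem{agss} K. Abe, Y. Giga, K. Schade, T. Suzuki, On the Stokes semigroup in some non-Helmholtz domains, Arch. Math. 104 (2015).
\bibitem{below} L. von Below, The Stokes and Navier-Stokes equations in layer domains with and without a free surface, PhD thesis, TU Darmstadt (2014).
\bibitem{bolkart} M. Bolkart, Y. Giga, T.-H. Miura, T. Suzuki, Y. Tsutsui, On analyticity of the $L^p$-Stokes semigroup for some non-Helmholtz domains, Math. Nachr. 290 (2017).
\bibitem{borchers} W. Borchers, H. Sohr, On the semigroup of the Stokes operator for exterior domains in $L^q$-spaces, Math. Z. 196 (1987).
\bibitem{dhp} W. Desch, M. Hieber, J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, J. Evol. Equ. 1 (2001).
\bibitem{deuring} P. Deuring, The Stokes resolvent in 3D domains with conical boundary points: nonregularity in $L^p$-spaces, Adv. Differential Equations 6 (2001).
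\bibitem{fks} R. Farwig, H. Kozono, H. Sohr, An $L^q$-approach to Stokes and Navier-Stokes equations in general domains, Acta Math. 195 (2005).
\bibitem{fks2} R. Farwig, H. Kozono, H. Sohr, On the Stokes operator in general unbounded domains, Hokkaido Math. J. 38 (2009).
\bibitem{galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer (2011).
\bibitem{gsw} F. Gazzola, G. Sperone, T. Weth, A connection between symmetry breaking for Sobolev minimizers and stationary Navier-Stokes flows past a circular obstacle, arXiv:2112.14122 (2021).
\bibitem{ghhs} M. Geissert, H. Heck, M. Hieber, O. Sawada, Weak Neumann implies Stokes, J. Reine Angew. Math. 669 (2012).
\bibitem{giga} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, Math. Z. 178 (1981).
\bibitem{heywood} J. G. Heywood, On uniqueness questions in the theory of viscous flow, Acta Math. 136 (1976).
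\bibitem{kato} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).
\bibitem{masl} V. N. Maslennikova, M. E. Bogovskii, Elliptic boundary value problems in unbounded domains with noncompact and nonsmooth boundaries, Rend. Sem. Mat. Fis. Milano 56 (1986).
\bibitem{shen} Z. Shen, Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains, Arch. Ration. Mech. Anal. 205 (2012).
\bibitem{shen2} Z. Shen, Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain, arXiv:2609.02552 (2026).
\bibitem{sohr} H. Sohr, The Navier-Stokes Equations: An Elementary Functional Analytic Approach, Birkh\"auser (2001).
\bibitem{solonnikov} V. A. Solonnikov, Estimates for solutions of nonstationary Navier-Stokes equations, J. Soviet Math. 8 (1977).
\bibitem{tolksdorf} P. Tolksdorf, $\mathcal R$-sectoriality of higher-order elliptic systems on general bounded domains, J. Evol. Equ. 18 (2018).
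\end{thebibliography}

\end{document}
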